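\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the singularity of\\ near-critical percolation interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nolin and Werner showed that the scaling limits of near-critical percolation interfaces on the triangular lattice are singular with respect to SLE(6). We give a simpler proof. We freeze the interface, complete it with critical percolation, and count the small annuli that are crossed. The expected count distinguishes the two regimes, and it changes little when the interface is slightly moved. The argument needs neither Cardy's formula nor arm estimates in random domains.
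\end{abstract}

\section{Introduction}

This note deals with site percolation on the triangular lattice, pictured as a coloring of the hexagons of a honeycomb: each hexagon is black with probability $p$ and white otherwise, independently of the others. Let $T$ be the triangle with corners $(\pm 1/2,0)$ and $(0,\sqrt3/2)$, and use the lattice of mesh $1/N$, with $N$ even. Make the boundary of $T$ black to the left of the vertical axis and white to its right. An interface $\Gamma_N$ then runs from the origin to the apex, with black on its left and white on its right. We denote its law by $P_{p,N}$. Curves are considered up to increasing reparametrization, with the uniform distance $d$; they form a complete separable metric space.

At the critical value $p=1/2$, the laws $P_{p,N}$ converge to that of SLE(6) in $T$ \cite{Sm,CN}. Other limits appear when $p$ tends to $1/2$ at the right speed. Let $R(p,N)$ be the probability that $\Gamma_N$ reaches the right side of $T$ before the left side, and put
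\[
p^*(N,\eps)=\inf\{p: R(p,N)>1/2+\eps\}.
\]
The main result of Nolin and Werner \cite[Proposition 6]{NW} is the following.

\begin{theorem}\label{main}
Let $0<\eps\le\eps'<1/2$, $N_k\to\infty$ and $p_k\in[p^*(N_k,\eps),p^*(N_k,\eps')]$. If $P_{p_k,N_k}$ converges weakly to $\mu$, then $\mu$ is singular with respect to the law of SLE(6).
\end{theorem}

The reason for this, found in \cite{NW}, is a comparison of exponents. The curve visits about $\eta^{-7/4}$ boxes of size $\eta$, and it feels a bias of about $\eta^{3/4}$ in each one. The total bias $\eta^{-1}$ is larger than the fluctuations $\eta^{-7/8}$.

The difficulty is to measure the bias from the curve alone. In \cite{NW}, the curve is stopped inside suitably entered small triangles, and its next move is compared with the prediction of Cardy's formula. This requires four-arm estimates in the random fractal domains left by the stopped curve, as well as the convergence of these marked domains and of their crossing probabilities. Aumann \cite{Au1} gave a detailed version of that proof and extended it to any two near-critical parameters. For the whole configuration, singularity is easier, since one can count the crossed squares of a fixed grid \cite{Au2} (see also \cite[Section 13.2]{GPS}). But the interface does not determine this count.

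Our approach is to take a count of this kind anyway, and to replace it by its conditional expectation given the \emph{entire} interface, computed as if the percolation were critical. Call the result $Z$, after centering. The proof consists of three observations:
\begin{itemize}
\item The fluctuations of $Z$ are at most about $\eta^{-7/8}$. This is an orthogonality relation, combined with the fact that conditional expectation contracts $L^2$.
\item In the near-critical case, $Z$ contains an additional sum of nonnegative terms, of size about $\eta^{-1}$. It can be bounded from below without any conditioning, by arm events in fixed squares.
\item Two curves that are close have close values of $Z$, uniformly in the mesh. This uses only Russo-Seymour-Welsh (RSW) estimates.
\end{itemize}
There are no good triangles or marked domains, and no analysis of the limiting curves. Conformal invariance enters only through the values of two arm exponents and the identification of the critical limit.

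Several ingredients are borrowed. The orthogonality relation is the one in Garban's appendix to \cite{SS}, itself inspired by \cite{OS}. The sum over flipped pivotal sites and the use of second moments in independent regions follow \cite{NW}. Lemma \ref{thick} is a variant of the RSW arguments in \cite{Ke} and \cite[Lemma A.1]{SS}. What is new here is the functional $Z$, with its decomposition (\ref{decomp}) and its stability. No result of \cite{NW} or \cite{Au1} is used.

\section{Preliminaries}\label{prel}

From now on, $\eps$ and $\eps'$ are fixed and $p\in[p^*(N,\eps),p^*(N,\eps')]$. The positive constants $a,c,C$ depend only on $\eps$ and $\eps'$, and $\asymp$ means equality up to such constants. Paths are sequences of neighboring hexagons, and a region is identified with the hexagons that meet it. All our geometric constructions leave margins that absorb errors of order $1/N$.

Give the hexagons independent labels $U_x$, uniform in $[0,1]$. In the configuration $\omega_t$, the hexagon $x$ is black when $U_x\le t$. We write $\omega=\omega_{1/2}$.

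Let $Q(z,s)=z+[-s,s]^2$. For $j=2,4$, let $\pi_j(s,s')$ be the probability that $\omega$ has $j$ arms of alternating colors across $Q(0,s')\setminus Q(0,s)$, with the value $1$ when $s\ge s'$. We write $\pi_4(s')$ when the arms start from the neighbors of a single hexagon. The following classical facts hold uniformly for $t\in[1/2,p]$ and for radii between $1/N$ and $1$, provided that $N\le CL(p)$, where $L$ is the usual correlation length. See \cite{Ke} and \cite[Sections 3--6]{No}, and \cite{SW} for the exponents.
\begin{enumerate}
\item\label{rsw} \emph{RSW estimates.} An annulus of radii $s<s'$ is crossed by a given color in $\omega_t$ with probability at most $C(s/s')^a$. By the BK inequality, the maximal number of disjoint black crossings of an annulus of fixed shape has bounded expectation.

\item\label{qm} \emph{Stability and quasi-multiplicativity.} The $j$-arm probabilities for $\omega_t$ are comparable to $\pi_j$, and $\pi_j(s,s')\pi_j(s',s'')\asymp\pi_j(s,s'')$ for $s\le s'\le s''$.

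\item\label{sep} \emph{Separation of arms.} These probabilities decrease by at most a constant factor if the arms must land on prescribed arcs, of length comparable to the radius, and continue along corridors of fixed shape, the corridors of different colors being disjoint.

\item\label{expo} \emph{Exponents.} With $\alpha_2=1/4$ and $\alpha_4=5/4$, for $s\le s'$,
\[
c\,(s/s')^{\alpha_j+0.01}\le\pi_j(s,s')\le C\,(s/s')^{\alpha_j-0.01}.
\]
\end{enumerate}

Our assumption on $p$ gives both $N\le CL(p)$ and Kesten's relation
\begin{equation}\label{window}
(p-1/2)\,N^2\,\pi_4(1)\ge c.
\end{equation}
Since these are usually stated for crossings of rhombi, we recall why. The quantity $R(p,N)$ is the probability of a black crossing from the left half of the base of $T$ to its right side, and it lies in $[1/2+\eps,1/2+\eps']$. Failure of this crossing requires a macroscopic white path, which has probability at most $Ce^{-cN/L(p)}$ \cite[Section 7]{No}. Hence $N\le CL(p)$. A pivotal hexagon at distance $s$ from $\partial T$ has four arms up to distance $s$, and then two arms of different colors in a half-plane up to a fixed distance. The latter event has probability at most $Cs$, by a standard consequence of RSW \cite[Section 5]{No}. The hexagon is therefore pivotal with probability at most $Cs\,\pi_4(s)\le Cs^{-1/2}\pi_4(1)$. Summing over $T$ and using Russo's formula, we get $\eps\le R(p,N)-R(1/2,N)\le C(p-1/2)N^2\pi_4(1)$.

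\section{Discrete asymmetry}

\subsection{A functional of the interface}

For $j\ge1$, let $\ell_j=4^{-j}$, and let $T_j$ be the horizontal strip of $T$ lying between $\ell_j$ and $2\ell_j$ below the apex. Fix an integer $J$ and a small $\eta>0$. Take the points of $30\eta\mathbb Z^2$ in the square of radius $\ell_j/10$ centered in the middle of $T_j$, and move each one to the nearest center of a hexagon. Call the resulting set $V_j$, and put $V=V_1\cup\dots\cup V_J$. Note that $|V_j|\asymp(\ell_j/\eta)^2$ and that $Q(z,\ell_j/4)\subset T_j$ for $z\in V_j$. We always take $\eta$ small depending on $J$, and then $N$ large.

For $z\in V$ and $s\in[0,1]$, consider the annulus
\[
A_z(s)=Q(z,(7-s)\eta)\setminus Q(z,(2+s)\eta).
\]
For any configuration $\xi$, set
\[
X_z(\xi)=\int_0^1\ind\{\text{a black path of $\xi$ joins the two boundaries of $A_z(s)$}\}\,ds.
\]
This is an increasing function of the colors in $Q(z,7\eta)$. The average over $s$ will only matter in Section \ref{cont}.

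Let $\gamma$ be a possible value of $\Gamma_N$, and let $K(\gamma)$ be the set of hexagons that touch it. The interface equals $\gamma$ exactly when the hexagons of $K(\gamma)$ to the left of $\gamma$ are black and those to its right are white. Let $\omega^\gamma$ be the critical configuration $\omega$ with $K(\gamma)$ recolored in this way. Our functional is
\[
Z(\gamma)=\sum_{z\in V}\big(E X_z(\omega^\gamma)-E X_z(\omega)\big).
\]
It is a deterministic function of $\gamma$, and it does not depend on $p$.

\begin{prop}\label{asym}
For each $\theta>0$ there exists $J$ such that, for all small $\eta$ and then all large $N$,
\[
P_{1/2,N}\big(Z>\eta^{-0.9}\big)\le\theta
\qquad\text{and}\qquad
P_{p,N}\big(Z<2\eta^{-0.9}\big)\le\theta .
\]
\end{prop}

To prove this, let $\Gamma$ be the interface of $\omega_t$, where $t$ is $1/2$ or $p$. Let $H_z$ be the event that $K(\Gamma)$ meets $Q(z,7\eta)$, and define
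\[
M=\sum_{z\in V}\ind_{H_z}\big(X_z(\omega)-EX_z(\omega)\big),
\qquad
D=\sum_{z\in V}\big(X_z(\omega^\Gamma)-X_z(\omega)\big).
\]
Given $\Gamma$, the labels outside $K(\Gamma)$ are still independent and uniform. Thus $E[X_z(\omega^\Gamma)\mid\Gamma=\gamma]=EX_z(\omega^\gamma)$, and $E[X_z(\omega)\mid\Gamma]=EX_z(\omega)$ outside $H_z$. It follows that
\begin{equation}\label{decomp}
Z(\Gamma)=E[M\mid\Gamma]+E[D\mid\Gamma].
\end{equation}
The configuration $\omega^\Gamma$ agrees with $\omega_t$ on $K(\Gamma)$ and with $\omega$ elsewhere. So $D=0$ when $t=1/2$, and \emph{every term of $D$ is nonnegative} when $t=p$.

\subsection{Fluctuations}

\begin{lemma}\label{noise}
For both values of $t$, $E[M^2]\le C_J\,\eta^{-1.76}$, where $C_J$ may depend on $J$.
\end{lemma}

\noindent{\bf Proof.}
Put $Y_z=X_z(\omega)-EX_z(\omega)$. Explore $\Gamma$ step by step, and let $\tau_z$ be the step at which a hexagon of $Q(z,7\eta)$ is first revealed, so that $H_z=\{\tau_z<\infty\}$. For $w\ne z$, the variable $\ind\{\tau_z<\tau_w<\infty\}\,Y_z$ does not depend on the labels in $Q(w,7\eta)$. It is therefore independent of the centered variable $Y_w$. The same holds with $z$ and $w$ exchanged, so the terms of $M$ are orthogonal and $E[M^2]\le\sum_zP(H_z)$. Finally, $H_z$ implies two arms across $Q(z,\ell_J/4)\setminus Q(z,8\eta)$, so $P(H_z)\le C_J\eta^{0.24}$.
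\qed

\subsection{Drift}

\begin{lemma}\label{drift}
Let $t=p$. There is a constant $c_0>0$, not depending on $J$, such that $P(D<\eta^{-0.95})\le(1-c_0)^J$ for all small $\eta$ and then all large $N$.
\end{lemma}

\noindent{\bf Proof.}
Fix $j\le J$ and $z\in V_j$, and write $\ell=\ell_j$. To describe regions near $z$, we take $z$ as the origin and $\eta$ as the unit of length. Let $O$ be the ring $[-5,5]^2\setminus[-4,4]^2$, let $I=[-7,-1]\times[-1,1]$, and let $T_j'=T_j\setminus[-8,8]^2$. Consider the following two events (see Figure \ref{fig}).
\begin{itemize}
\item $E_z$: there is a white circuit of $\omega$ around $z$ in $O$, and a black left-right crossing of $I$ in $\omega_p$.
\item $F_z$: in $\omega_p$, there are a black path in $T_j'\cup([-8,-6]\times[-1,1])$ from the left side of $T$ to $\{-6\}\times[-1,1]$, a black top-bottom crossing of $[-7,-6]\times[-1,1]$, and a white path in $T_j'\cup([1,8]\times[-1,1])$ from the right side of $T$ to $\{1\}\times[-1,1]$.
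\end{itemize}
On $G_z=E_z\cap F_z$, the white circuit gives $X_z(\omega)=0$. On the other hand, the square $[-1,1]^2$ is joined in $\omega_p$ to the left side of $T$ by a black path, and to the right side by a white one. The interface must pass between their endpoints. Its black side then crosses every $A_z(s)$, so $X_z(\omega^\Gamma)=1$. Hence
\[
D\ge\mathcal N_j:=\sum_{z\in V_j}\ind_{G_z}.
\]
The variables $\mathcal N_j$ are independent, because they depend on disjoint strips. So it is enough to show that $P(\mathcal N_j\ge\eta^{-0.95})\ge c_0$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.27]
\fill[gray!20,even odd rule] (-5,-5) rectangle (5,5) (-4,-4) rectangle (4,4);
\draw[dotted] (-8,-8) rectangle (8,8);
\draw (-7,-1) rectangle (-1,1);
\draw (-8,-1) rectangle (-6,1);
\draw (1,-1) rectangle (8,1);
\draw[very thick] plot[smooth] coordinates {(-7,0.5) (-5.6,-0.2) (-4.5,0) (-3,0.5) (-1,-0.2)};
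\draw[very thick] plot[smooth] coordinates {(-15,2) (-11,-1) (-8,-0.3) (-6,-0.6)};
\draw[very thick] (-6.6,-1) -- (-6.4,1);
\draw[thick,dashed] plot[smooth] coordinates {(15,-1) (11,1.5) (8,0.3) (4.5,-0.4) (1,0.2)};
\draw[thick,dashed,rounded corners] (-4.5,-4.5) rectangle (4.5,4.5);
\fill (-4.5,0) circle (0.35);
\node at (0,0) {$z$};
\node at (-2.4,2) {$I$};
\node at (0,6.2) {$O$};
\end{tikzpicture}
\caption{The event $G_z$. Black paths are bold and white paths are dashed. The marked hexagon is white in $\omega$ and black in $\omega_p$.}
\label{fig}
\end{center}
\end{figure}

We first estimate $\delta=P(E_z)$, which does not depend on $z$. There are at least $c(\eta N)^2$ hexagons $x$ within distance $1/10$ of the point $(-9/2,0)$. For such an $x$, let $\Pi_x(u)$ be the event that $\omega_u$ has a black left-right crossing of $I$ if $x$ is made black, and a white circuit around $z$ in $O$ if $x$ is made white. This event is independent of $U_x$, and $P(\Pi_x(u))\ge c\,\pi_4(\eta)$ for $u\in[1/2,p]$ by items \ref{qm} and \ref{sep}. If $U_x\in(1/2,p]$ and $\Pi_x(U_x)$ holds, then $E_z$ holds, and $U_x$ is the first level at which $I$ is crossed. Almost surely, this happens for at most one $x$. With (\ref{window}) and items \ref{qm} and \ref{expo}, we get
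\[
\delta\ \ge\ c\,(p-1/2)(\eta N)^2\pi_4(\eta)\ \ge\ \frac{c\,\eta^2}{\pi_4(\eta,1)}\ \ge\ c\,\eta^{0.76}.
\]

Next, $P(F_z)\ge c\,\pi_2(\eta,\ell)$ by items \ref{qm} and \ref{sep}. The constant does not depend on $j$, since all the strips have the same shape. Condition on the labels in $I\cap O$ and on those outside $[-8,8]^2$. Among the remaining labels, the black requirements of $E_z$ and $F_z$ involve only those in $[-8,-1]\times[-1,1]$, and the white requirements involve only the others. Harris' inequality, applied to each color, shows that $E_z$ and $F_z$ are conditionally positively correlated. Their conditional probabilities are independent, as one depends on $I\cap O$ and the other on the outside of $[-8,8]^2$. Thus $P(G_z)\ge P(E_z)P(F_z)$, and
\begin{equation}\label{first}
E\mathcal N_j\ \ge\ c\,|V_j|\,\delta\,\pi_2(\eta,\ell)\ \ge\ c\,\ell^2\eta^{-0.98}.
\end{equation}

For the second moment, we return to the original units. Let $z\neq w$ in $V_j$ and $b=\|z-w\|_\infty$. On $G_z\cap G_w$, five independent events occur: $E_z$, $E_w$, and the existence of two arms of $\omega_p$ across each of
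\[
Q(z,b/3)\setminus Q(z,9\eta),\qquad Q(w,b/3)\setminus Q(w,9\eta),\qquad Q(z,\ell/4)\setminus Q(z,2b)
\]
(the last condition is omitted if $2b\ge\ell/4$). By items \ref{qm} and \ref{expo},
\[
P(G_z\cap G_w)\le C\delta^2\,\pi_2(\eta,b)^2\,\pi_2(b,\ell)\le C\,\frac{\ell}{b}\,\big(\delta\,\pi_2(\eta,\ell)\big)^2.
\]
The average of $\ell/b$ over pairs of distinct points of $V_j$ is bounded. Therefore $E\mathcal N_j^2\le E\mathcal N_j+C(E\mathcal N_j)^2$. The Paley-Zygmund inequality and (\ref{first}) complete the proof.
\qed

\medbreak
\noindent{\bf Proof of Proposition \ref{asym}.}
Choose $J$ with $(1-c_0)^J\le\theta/4$. For both values of $t$, Lemma \ref{noise} and Jensen's inequality give
\[
P\big(|E[M\mid\Gamma]|>\eta^{-0.9}\big)\le C_J\,\eta^{0.04}\le\theta/2
\]
when $\eta$ is small. By (\ref{decomp}), this settles the case $t=1/2$. For $t=p$, Lemma \ref{drift} and Markov's inequality show that $P(D<\eta^{-0.95}\mid\Gamma)\le1/2$ with probability at least $1-\theta/2$. On that event $E[D\mid\Gamma]\ge\eta^{-0.95}/2\ge3\eta^{-0.9}$, and we conclude by (\ref{decomp}) again.
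\qed

\section{Continuous asymmetry}\label{cont}

It remains to check that $Z$ does not rely on microscopic features of the curve. This section uses no estimate other than item \ref{rsw} at $t=1/2$. The scales $r$ and $\rho$ satisfy $r\le\eta/100$ and $100/N\le\rho\le r/10$.

\subsection{Thickening a connected set}

Let $S$ be a connected set of hexagons of diameter at most $r$. We choose a point $y$ of $S$, and denote by $B(S)$ the union of the hexagons that meet the disc of radius $3r$ around $y$. The next lemma says that a long path which almost reaches $S$ is very likely to be connected to it.

\begin{lemma}\label{thick}
Let $B=B(S)$, and let $F$ be a deterministic set of hexagons containing $S$ and a path from $S$ to $\partial B$. Make $F$ white, and color the other hexagons according to $\omega$. Then, except with probability $C(\rho/r)^a$, every white cluster of $B$ that touches $\partial B$ and comes within distance $\rho$ of $S$ contains $S$. The same holds with the colors exchanged.
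\end{lemma}

\noindent{\bf Proof.}
Let $\mathcal S$ be the white cluster of $S$ in $B$; it touches $\partial B$. Suppose that another white cluster touches $\partial B$ and comes within distance $\rho$ of $S$. The part of its boundary that separates it from $\mathcal S$ is then an interface which starts on $\partial B$, comes within distance $\rho$ of $S$, and never touches $\mathcal S$. We bound the probability that such an interface exists.

For each edge $e$ entering $B$ from $\partial B$, explore the interface that starts along $e$, if there is one, until it is at distance $\rho$ from $S$ or returns to $\partial B$. Call the explored arc $\beta$, and let $I_e$ be the event that the first alternative occurs. For different $e$, these arcs give disjoint crossings of the annulus of radii $2r$ and $3r$ around $y$. Their black sides provide at least half as many disjoint black crossings. Hence $\sum_eP(I_e)\le C$.

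Condition on $\beta$, on the event $I_e$, and let $x$ be its tip. Call a hexagon explored if it touches $\beta$. The other hexagons are independent, and each is white with probability at least $1/2$. So, except with probability $C(\rho/r)^a$, the annulus of radii $2\rho$ and $r$ around $x$ contains a circuit whose hexagons are all white or explored. We claim that $\beta$ then touches $\mathcal S$. Summing over $e$ will prove the lemma.

Suppose that it does not. Go from $x$ along a shortest segment towards $S$ until $\mathcal S$ is reached, and continue through the interior of $\mathcal S$ to $\partial B$. This gives a simple arc $\zeta$ that meets $\beta$ only at $x$, so $\beta\cup\zeta$ cuts $B$ in two. Let $W$ be the part on the white side of $\beta$. The circuit surrounds the segment and separates it from $\partial B$. It therefore contains an arc in $W$ that goes from $\zeta\cap\mathcal S$ to $\beta$. The explored black hexagons of the circuit lie outside $W$, so this arc is white. It connects $\mathcal S$ to the white side of $\beta$, which is a contradiction.
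\qed

\subsection{Stability of the functional}

\begin{prop}\label{stable}
Let $\gamma$ and $\gamma'$ be two possible values of $\Gamma_N$ with $d(\gamma,\gamma')\le\rho/4$. Suppose that each of them can be cut into $m$ arcs of diameter at most $r/2$. Then
\[
|Z(\gamma)-Z(\gamma')|\le|V|\,\big(10r/\eta+Cm(\rho/r)^a\big).
\]
\end{prop}

\noindent{\bf Proof.}
Fix $z\in V$, and put $h=10r/\eta$. For $s\in[0,1-h]$, let $A=A_z(s)$ and $A'=A_z(s+h)$, so that $A'$ is thinner than $A$ by $10r$ on each side. We will show that, outside an event of probability $Cm(\rho/r)^a$,
\begin{equation}\label{implies}
\text{if $\omega^{\gamma'}$ has a black crossing of $A$, then $\omega^{\gamma}$ has a black crossing of $A'$.}
\end{equation}
Integrating over $s$ gives $EX_z(\omega^{\gamma'})\le EX_z(\omega^\gamma)+h+Cm(\rho/r)^a$, and the proposition follows by symmetry.

If $\gamma$ meets the inner square of $A'$, its black side crosses $A'$ and there is nothing to prove. Otherwise, both curves stay at distance at least $9r$ from the inner square $q$ of $A$. Linear interpolation between them avoids $q$, so $q$ lies on the same side of both. Write $K=K(\gamma)$ and $K'=K(\gamma')$. The $m$ arcs of $\gamma$ cover $K$ by connected pieces $S_1,\dots,S_m$ of diameter at most $r$. Define the pieces $S'_1,\dots,S'_m$ of $K'$ in the same way.

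\medbreak
\emph{Suppose that $q$ is on the left.} Apply Lemma \ref{thick}, with the colors exchanged, to $F=K$ and to each $S_i$, and discard the $m$ exceptional events. Consider a black crossing of $A$ in $\omega^{\gamma'}$, starting from $q$. If it avoids $K\cup K'$, it is also black in $\omega^\gamma$. If not, its part before $K\cup K'$ is black in $\omega$. This part starts outside all the discs $B(S_i)$, and comes within distance $\rho$ of some $S_i$. By the lemma, $q$ is joined to $K$ by a black path of $\omega$. The first hexagon of $K$ that this path reaches is on the left of $\gamma$. Continuing along the black side of $\gamma$, we obtain a black crossing of $A$ in $\omega^\gamma$.

\medbreak
\emph{Suppose that $q$ is on the right.} Number the pieces of $K'$ so that $S'_1,\dots,S'_n$ are those within distance $\rho$ of $A'$. Their discs $B(S_i')$ are contained in $A$. Let $\hat S_i$ be the set of hexagons within distance $\rho/2$ of $S'_i$, and put
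\[
F_i=K'\cup\hat S_{i+1}\cup\dots\cup\hat S_n\qquad(0\le i\le n).
\]
Apply Lemma \ref{thick} to $F=F_i$ and $S=S'_i$ for $1\le i\le n$, and discard the exceptional events. Let $\mathcal C_i$ be the event that some closed path in $A$ winds around $z$ and uses only hexagons that are white in $\omega$ or belong to $F_i$.

If $\omega^\gamma$ has no black crossing of $A'$, it has a white circuit there. The hexagons of this circuit that belong to $K$ are in $F_0$, so $\mathcal C_0$ holds. Moreover, $\mathcal C_{i-1}$ implies $\mathcal C_i$. Indeed, regard $F_i$ as white, and consider a passage of the closed path through $B(S_i')$ that visits $\hat S_i$. Its parts before the first visit and after the last one are white. By the lemma, both belong to the white cluster of $S'_i$ in $B(S_i')$. We can thus reroute the passage through this cluster, which does not change the winding number around $z$.

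Hence $\mathcal C_n$ holds, and $F_n=K'$. Now, a black path of $\omega^{\gamma'}$ that starts on the right of $\gamma'$ can never enter $K'$. It consists of hexagons outside $K'$ that are black in $\omega$, so it cannot cross the closed path given by $\mathcal C_n$. Thus $\omega^{\gamma'}$ has no black crossing of $A$, and (\ref{implies}) is proved.
\qed

\subsection{Singularity}

\noindent{\bf Proof of Theorem \ref{main}.}
Write $\mu_k=P_{p_k,N_k}$ and $\nu_k=P_{1/2,N_k}$, and let $\nu=\lim\nu_k$ be the law of SLE(6). Fix $\theta>0$, and choose $J$ and $\eta$ as in Proposition \ref{asym}. Both sequences converge, so some compact set of curves $\mathcal K$ has mass at least $1-\theta$ under every $\mu_k$ and $\nu_k$. For large $k$, the sets of possible interfaces at mesh $1/N_k$
\[
\mathcal A_k=\{\gamma\in\mathcal K: Z(\gamma)\le\eta^{-0.9}\},
\qquad
\mathcal B_k=\{\gamma\in\mathcal K: Z(\gamma)\ge2\eta^{-0.9}\}
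\]
satisfy $\nu_k(\mathcal A_k)\ge1-2\theta$ and $\mu_k(\mathcal B_k)\ge1-2\theta$.

Choose $r\le\eta/100$ with $10r|V|/\eta\le1/4$. By compactness, there is an $m$ such that every curve of $\mathcal K$ can be cut into $m$ arcs of diameter at most $r/2$. Then choose $\rho\le r/10$ with $C|V|m(\rho/r)^a\le1/4$. None of these choices depends on $k$. The values of $Z$ on $\mathcal A_k$ and on $\mathcal B_k$ differ by more than $1$, so Proposition \ref{stable} shows that these sets are at distance at least $\rho/4$ for all large $k$.

Along a subsequence, they converge in the Hausdorff sense to disjoint compact sets $\mathcal A,\mathcal B\subset\mathcal K$. Every closed neighborhood of $\mathcal A$ eventually contains $\mathcal A_k$, so weak convergence gives $\nu(\mathcal A)\ge1-2\theta$. Likewise, $\mu(\mathcal B)\ge1-2\theta$. Since $\theta$ is arbitrary, $\mu$ and $\nu$ are mutually singular.
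\qed

\section{Informal discussion}

The values of the exponents matter only through the comparison of the drift $\eta^{\alpha_2-\alpha_4}$ with the fluctuations $\eta^{\alpha_2/2-1}$. The drift is the larger one when $\alpha_4>1+\alpha_2/2$, a condition that was already isolated in \cite{Au1}. The corresponding weak inequality can be proved without conformal invariance, and Garban's proof of it \cite[Appendix B]{SS} uses the same orthogonality as Lemma \ref{noise}.

The reference configuration $\omega$ need not be critical either. We used only that it satisfies the estimates of Section \ref{prel}, that it is dominated by $\omega_p$, and that the gap between the two parameters satisfies (\ref{window}). Replacing $1/2$ by a smaller near-critical parameter than $p$ therefore gives Aumann's mutual singularity theorem \cite{Au1}, in the triangle, by the same argument.

Finally, we never need to know that the near-critical limit is unique, nor that $Z$ converges. The existence of a limit for the near-critical interface in a disc was recently proved by Yao \cite{Ya}, building on \cite{GPS}.

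\begin{thebibliography}{99}

\bibitem{Au1} S. Aumann, Singularity of nearcritical percolation exploration paths, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 11 (2014), 229--252.

\bibitem{Au2} S. Aumann, Singularity of full scaling limits of planar nearcritical percolation, arXiv:1301.5175.

\bibitem{CN} F. Camia and C. M. Newman, Critical percolation exploration path and SLE$_6$: a proof of convergence, \emph{Probab. Theory Related Fields} 139 (2007), 473--519.

\bibitem{GPS} C. Garban, G. Pete and O. Schramm, The scaling limits of near-critical and dynamical percolation, \emph{J. Eur. Math. Soc.} 20 (2018), 1195--1268.

\bibitem{Ke} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{No} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem{NW} P. Nolin and W. Werner, Asymmetry of near-critical percolation interfaces, \emph{J. Amer. Math. Soc.} 22 (2009), 797--819.

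\bibitem{OS} R. O'Donnell and R. Servedio, Learning monotone decision trees in polynomial time, \emph{SIAM J. Comput.} 37 (2007), 827--844.

\bibitem{SS} O. Schramm and S. Smirnov, On the scaling limits of planar percolation (with an appendix by C. Garban), \emph{Ann. Probab.} 39 (2011), 1768--1814.

\bibitem{Sm} S. Smirnov, Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 239--244.

\bibitem{SW} S. Smirnov and W. Werner, Critical exponents for two-dimensional percolation, \emph{Math. Res. Lett.} 8 (2001), 729--744.

\bibitem{Ya} C.-L. Yao, The loop-ensemble scaling limits of near-critical percolation in the plane, arXiv:2611.15209.

\end{thebibliography}

\end{document}
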